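\documentclass{article}
\title{A short proof that planar choosability is $\Pi_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\usepackage{amssymb}
\newcommand{\problem}[3]{\par\vspace{3mm}\noindent{\bf #1}\\
INSTANCE: #2\\ QUESTION: #3\par\vspace{3mm}}

\begin{document}
\maketitle

\begin{abstract}
Call a graph {\em $k$-choosable} if it can be properly colored from
arbitrary lists of $k$ colors placed on its vertices. Gutner proved that it
is $\Pi_2^p$-complete to recognize the $4$-choosable planar graphs, and
likewise the $3$-choosable planar triangle-free graphs. We give a short
proof of both theorems and of his two companion results, on bipartite planar
graphs and on unions of two forests. The proof is built on graphs that
forbid at most one coloring of their terminals, whatever the lists are. It
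needs no propagators, and a single gluing lemma serves both list sizes.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, except that the incidence graph of a formula
may have parallel edges. Given a graph $G$ and a function $f$ from its
vertices to the positive integers, an {\em $f$-assignment} $S$ gives each
vertex $v$ a list $S(v)$ of exactly $f(v)$ integers, called colors. An
{\em $S$-coloring} is a proper coloring in which every vertex takes a color
from its own list. We call $G$ {\em $f$-choosable} if it has an $S$-coloring
for every $f$-assignment $S$. When $f$ is the constant $k$, we write $k$ in
place of $f$.

These notions go back to Vizing~\cite{V} and to Erd\H{o}s, Rubin and
Taylor~\cite{ERT}. The latter paper also contains the first hardness result.
\begin{theo}[\cite{ERT}]
Deciding $f$-choosability is $\Pi_2^p$-complete for bipartite graphs and
functions $f$ with values in $\{2,3\}$.
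\end{theo}
For planar graphs, the list sizes that always suffice are known.
\begin{theo}[\cite{T,AT}]
Lists of size $5$ suffice for all planar graphs, and lists of size $3$
suffice for the bipartite ones.
\end{theo}
\begin{theo}[\cite{Vo,Vo2}]
Some planar graphs are not $4$-choosable, and some planar triangle-free
graphs are not $3$-choosable.
\end{theo}
Smaller examples of these two kinds appear in~\cite{G,Mi,GKT}. None of the
three theorems above is used in our proofs. Our subject is the complexity of
the following problems.

\problem{BIPARTITE PLANAR $(2,3)$-CHOOSABILITY (BPG $(2,3)$-CH)}
{A planar bipartite graph $G$ with a value $f(v)\in\{2,3\}$ at each vertex.}
{Does every $f$-assignment of $G$ admit a coloring?}
\problem{PLANAR TRIANGLE-FREE $3$-CHOOSABILITY (PTFG $3$-CH)}
{A graph $G$ that is planar and has no triangle.}
{Does every $3$-assignment of $G$ admit a coloring?}
\problem{PLANAR $4$-CHOOSABILITY (PG $4$-CH)}
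{A graph $G$ that is planar.}
{Does every $4$-assignment of $G$ admit a coloring?}
\problem{TWO FORESTS $3$-CHOOSABILITY (U2F $3$-CH)}
{A pair of forests on a common vertex set.}
{Does every $3$-assignment of their union admit a coloring?}

\noindent
All four lie in $\Pi_2^p$, since an $f$-assignment uses at most
$\sum_v f(v)$ colors and a coloring can be checked in polynomial time. We
give new proofs of the following theorems of Gutner~\cite{G}.
\begin{theo}
\label{tb}
The problem {\bf BPG $(2,3)$-CH} is complete for $\Pi_2^p$.
\end{theo}
\begin{theo}
\label{t3}
The problem {\bf PTFG $3$-CH} is complete for $\Pi_2^p$.
\end{theo}
\begin{theo}
\label{t4}
The problem {\bf PG $4$-CH} is complete for $\Pi_2^p$.
\end{theo}
\begin{theo}
\label{tf}
The problem {\bf U2F $3$-CH} is complete for $\Pi_2^p$.
\end{theo}

The proof of Theorem~\ref{tb} in~\cite{G} carries each literal to the
clauses along a multioutput propagator. This is a chain of propagators, each
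made of two half-propagators, and the correctness argument is left
to~\cite{ERT}. Demange and de Werra~\cite{DW} reworked the reduction, still
with gadgets of the propagator type, and extended it to subgrids and to a
palette of three colors. We do not pursue these refinements.

In our reduction a variable becomes a graph on at most six vertices, a clause
becomes one vertex, and an occurrence becomes a link with three new
vertices. A link forbids at most one pair of colors at its ends, and this
pair can be read off from its lists. The variables can therefore be colored
independently of one another, and nothing has to be propagated. The same
property, that of forbidding at most one coloring, is preserved by a simple
gluing operation. This replaces the separate analyses of the graphs $W_1$ and
$W_2$ in~\cite{G}, as well as the use of choice-critical graphs.

Much of the raw material is old. The plan of encoding the universal
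quantifier in the lists is from~\cite{ERT}. Our two variable graphs are the
$\forall$-graph and the half-propagator of~\cite{G} with their output nodes
deleted, although the second now plays a different role.
Lemma~\ref{cycle}, the prism case of Lemma~\ref{base}, and the idea of
shortening lists by attached graphs are essentially in~\cite{G}. That paper
also shows that $W_1$ and $W_2$ exclude at most one pair of colors, and
$W_1$ with one added edge is an intermediate stage of our graph $R_4$.
Constraints that exclude a single, adversarially chosen tuple are studied for
their own sake in~\cite{Sz,DEKO}, and gadgets in the same spirit as our link
are used for treewidth lower bounds in~\cite{MM}. All the statements about
colorings that we need are proved below.

Section~2 introduces the graphs that forbid one coloring and constructs two
planar examples. Section~3 proves Theorem~\ref{tb}, and Section~4 deduces
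Theorems~\ref{t3}, \ref{t4} and~\ref{tf}.

\section{Two planar traps}

\begin{defi}
Let $B$ be a graph whose vertices are divided into a set $T$ of
{\em terminals} and a set of {\em inner} vertices, and let $f$ prescribe list
sizes for the inner vertices. Terminals have no lists. An $f$-assignment
{\em rejects} a proper coloring of $B[T]$ if that coloring cannot be extended
to a proper coloring of $B$ in which the inner vertices use their lists. We
call $B$ a {\em trap} if
\begin{enumerate}
\item[(T1)] every $f$-assignment rejects at most one proper coloring of
$B[T]$, and
\item[(T2)] every coloring of $T$ with pairwise distinct colors is rejected
by some $f$-assignment.
\end{enumerate}
A {\em $k$-trap} is a trap with $f\equiv k$.
\end{defi}
The goal of this section is a planar $k$-trap with a single terminal, for
$k=3$ and $k=4$.

\begin{lemma}
\label{cycle}
If a cycle cannot be colored from given lists of size at least $2$, then all
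the lists are the same set of two colors.
\end{lemma}
{\bf Proof}\,
If two adjacent vertices have different lists, label the cycle
$z_1,\ldots,z_n$ so that some color is in the list of $z_1$ but not in that
of $z_n$. Give this color to $z_1$, and color $z_2,\ldots,z_n$ in turn, each
differently from its predecessor. This is a proper coloring. So the lists are
all equal, and they have size $2$ because cycles are $3$-colorable. $\Box$

\medskip
The {\em prism} consists of a cycle $t_1\cdots t_5$ of terminals, an inner
cycle $z_1\cdots z_5$, and the edges $z_it_i$. The {\em octahedron} consists
of a triangle $t_1t_2t_3$ of terminals, an inner triangle $z_1z_2z_3$, and
the edges $z_it_j$ with $i\neq j$.

\begin{lemma}
\label{base}
The prism is a $3$-trap and the octahedron is a $4$-trap.
\end{lemma}
{\bf Proof}\,
Put $k=3$ for the prism and $k=4$ for the octahedron. For a proper coloring
$c$ of the terminals, let $N_i$ be the set of the $k-2$ colors on the
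terminals adjacent to $z_i$. Since $c$ is proper, no color belongs to every
$N_i$. Moreover, these sets determine $c$: in the prism $N_i=\{c(t_i)\}$, and
in the octahedron $c(t_i)$ is the only color common to the two sets $N_j$
with $j\neq i$.

Suppose that $S$ rejects $c$. By Lemma~\ref{cycle}, the sets
$S(z_i)\setminus N_i$ all equal one set $P$ of two colors. As $|S(z_i)|=k$,
this forces $S(z_i)=P\cup N_i$. Hence $P=\bigcap_i S(z_i)$ and
$N_i=S(z_i)\setminus P$. So $S$ determines $c$, which is (T1).

For (T2), let $P$ consist of two colors not used by $c$, and put
$S(z_i)=P\cup N_i$. An extension of $c$ would color an odd cycle with two
colors. $\Box$

\medskip
The next lemma removes one terminal at a time.

\begin{lemma}
\label{glue}
Let $B$ be a $k$-trap with terminal set $T$, and let $w\in T$ have $d<k$
neighbors in $T$. Take $k-d$ copies of $B$ and identify their subgraphs
$B[T]$. The result is a $k$-trap with terminal set $T\setminus\{w\}$.
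\end{lemma}
{\bf Proof}\,
Fix lists, and let $c$ be a rejected coloring of $T\setminus\{w\}$. It has at
least $k-d$ proper extensions to $w$ with a color from $S(w)$. Each of them
is rejected by some copy of $B$, since the copies can be completed
independently. There are only $k-d$ copies and each rejects at most one
coloring, so every copy rejects an extension of $c$. Thus $c$ is the
restriction of the unique coloring rejected by the first copy. This proves
(T1).

Now let $c$ color $T\setminus\{w\}$ with distinct colors. Let $S(w)$ consist
of the $d$ colors on the neighbors of $w$ in $T$ and $k-d$ new colors. Then
$c$ has exactly $k-d$ proper extensions to $w$, each with distinct colors.
Choose the lists in the $i$th copy so that it rejects the $i$th extension.
This proves (T2). $\Box$

\begin{lemma}
\label{root}
There are a planar triangle-free $3$-trap $R_3$ and a planar $4$-trap $R_4$,
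each with exactly one terminal.
\end{lemma}
{\bf Proof}\,
We apply Lemma~\ref{glue} repeatedly. For $R_4$, start from the octahedron
with terminals $u,v,w$. Remove the terminal $w$ ($d=2$, two copies) and then
$v$ ($d=1$, three copies).

For $R_3$, start from the prism and name its terminals $u,x,v,y,w$ in cyclic
order. Remove $x$ and then $y$. Both times $d=2$, so there is one copy and
the graph does not change. Then remove $w$ ($d=1$, two copies) and finally
$v$ ($d=0$, three copies). Inner vertices of different copies are never
adjacent, so gluing creates no triangle.

Planarity is checked in the same way for both graphs. The original terminals
bound a face, so the starting graph can be drawn on a hemisphere, meeting the
equator only in $u,v,w$. Draw the second copy as its mirror image and discard
duplicate edges. The arc of the equator from $u$ to $v$ that avoids $w$
crosses no edge, so $u$ and $v$ share a face. Three copies of the resulting
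graph can therefore be drawn side by side between $u$ and $v$. $\Box$

\section{Choosability in the bipartite planar case}

The {\em incidence graph} of a formula in conjunctive normal form has the
variables and the clauses as vertices, and one edge for each occurrence of a
variable in a clause. A variable may occur more than once in a clause. We
start from the following problem.

\problem{PLANAR $\forall\exists$-SATISFIABILITY}
{A sentence $\forall X\,\exists Y\,\Phi$, where $\Phi$ is a conjunction of
clauses with one, two or three literals each, and the incidence graph of
$\Phi$ is planar.}
{Does the sentence hold?}

\noindent
This problem is $\Pi_2^p$-complete by two standard results, on which
\cite{G} also rests. Without the planarity condition, completeness is due to
Stockmeyer and Wrathall~\cite{St,Wr}. Lichtenstein's crossover
construction~\cite{Li} turns $\Phi$, in polynomial time, into a formula
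$\Phi'$ with additional variables $Z$, at most three literals per clause and
a planar incidence graph, such that $\Phi$ and $\exists Z\,\Phi'$ agree on
every assignment to the old variables.

We normalize the occurrences by the familiar cycle of implications
(see~\cite{MP,G}).

\begin{lemma}
\label{normal}
{\bf PLANAR $\forall\exists$-SATISFIABILITY} remains $\Pi_2^p$-complete when
every clause has two or three literals, every universal variable has one
positive and one negative occurrence, and every existential variable has one
positive and two negative occurrences.
\end{lemma}
{\bf Proof}\,
Repeat the literal in each clause of length one, discard unused variables,
and fix a plane drawing. Replace the occurrences of each variable $x$ by new
existential variables $x_1,\ldots,x_n$, numbered in their cyclic order around
$x$. If $x$ is existential, delete it and add the implications
$x_1\to x_2\to\cdots\to x_n\to x_1$. If $x$ is universal, keep it and add
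$x\to x_1\to\cdots\to x_n\to x$. Each implication is a clause with two
literals.

The new clauses force all variables of a cycle to be equal, so the truth
value of the sentence is unchanged. The cycle can be drawn in a small disc
around the old vertex $x$, so planarity is preserved. Every variable occurs
once with each sign in its cycle, and each $x_i$ has one further occurrence.
If that occurrence is positive, replace $x_i$ by its negation throughout.
$\Box$

\medskip
The reduction uses three small graphs. The first is the {\em link}. It has
terminals $t,z$, inner vertices $g,h,m$, and edges $tg,th,gm,hm,mz$. The list
sizes are $f(g)=f(h)=2$ and $f(m)=3$.

\begin{lemma}
\label{link}
The link is a trap.
\end{lemma}
{\bf Proof}\,
Suppose that $S$ rejects the colors $\alpha$ at $t$ and $\gamma$ at $z$. For
every $\lambda\in S(g)\setminus\{\alpha\}$ and
$\mu\in S(h)\setminus\{\alpha\}$, no color is left for $m$, so
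$S(m)=\{\lambda,\mu,\gamma\}$ and these three colors are distinct. In
particular each of $\lambda,\mu$ determines the other, so there is only one
choice for each. Thus
$$
S(g)=\{\alpha,\lambda\},\qquad S(h)=\{\alpha,\mu\},\qquad
S(m)=\{\lambda,\mu,\gamma\}.
$$
The first two lists determine $\alpha$ as their only common color, and hence
$\lambda$ and $\mu$. The third then determines $\gamma$. This proves (T1).
For (T2), use the displayed lists with two new colors $\lambda,\mu$. $\Box$

\medskip
The other two graphs represent variables. Some of their vertices are called
{\em ports}.
\begin{itemize}
\item The graph $A$ is the cycle $p\,a\,q\,b$, with $f\equiv 2$. Its positive
port is $p$ and its negative port is $q$.
\item The graph $E$ consists of the same cycle, a vertex $r$ adjacent to $p$
and $q$, and a vertex $s$ adjacent only to $r$. Here $f(q)=f(r)=3$, and $f=2$
elsewhere. Its positive port is $p$ and its negative ports are $q$ and $s$.
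\end{itemize}
Thus $A$ is $K_{2,2}$ and $E-s$ is $K_{2,3}$, in both cases with $\{p,q\}$ as
one side.

\begin{lemma}
\label{count}
Let $n\in\{2,3\}$, and let $S$ be a $2$-assignment of $K_{2,n}$, where
$\{p,q\}$ is a side of size two. At least $4-n$ of the four pairs in
$S(p)\times S(q)$ extend to an $S$-coloring.
\end{lemma}
{\bf Proof}\,
If $S(p)=S(q)$, the two pairs of equal colors extend. Otherwise, note that a
vertex of the other side blocks the pair $(\alpha,\beta)$ only if its list is
$\{\alpha,\beta\}$. It cannot block two pairs, since these would be
$(\alpha,\beta)$ and $(\beta,\alpha)$, giving $S(p)=S(q)$. So at most $n$
pairs are blocked. $\Box$

\medskip
Suppose that one color, not necessarily from the list, is {\em marked} at
each port. A port is {\em safe} in a coloring if it does not receive its
marked color.

\begin{lemma}
\label{good}
For all $f$-assignments and all marks,
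\begin{enumerate}
\item[(a)] $A$ has a coloring in which some port is safe;
\item[(b)] $E$ has a coloring in which $p$ is safe, and a coloring in which
both $q$ and $s$ are safe.
\end{enumerate}
\end{lemma}
{\bf Proof}\,
(a) By Lemma~\ref{count}, two different pairs of colors on $p,q$ extend to
$A$. At most one of them is the pair of marked colors.

(b) To make $p$ safe, give it an unmarked color and then color $a,b,q,r,s$ in
this order. Each of these vertices has fewer earlier neighbors than colors.
To make $q$ and $s$ safe, give $s$ an unmarked color, delete that color from
the list of $r$, and delete the marked color from the list of $q$. All lists
on $E-s$ still have size at least $2$, so Lemma~\ref{count} colors $E-s$.
$\Box$

\begin{lemma}
\label{bad}
Let the marked color at every port be $0$.
\begin{enumerate}
\item[(a)] For either port of $A$, there is an $f$-assignment under which
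that port is never safe.
\item[(b)] There is an $f$-assignment of $E$ under which, whenever $p$ is
safe, neither $q$ nor $s$ is safe.
\end{enumerate}
\end{lemma}
{\bf Proof}\,
In both graphs put $S(p)=\{0,1\}$, $S(a)=\{1,2\}$ and $S(b)=\{1,3\}$. If $p$
is safe, then $p,a,b$ have the colors $1,2,3$. In $A$, the list
$S(q)=\{2,3\}$ makes this impossible, and the other port is handled by
symmetry. In $E$, put $S(q)=\{0,2,3\}$, $S(r)=\{0,1,4\}$ and $S(s)=\{0,4\}$.
If $p$ is safe, then $q,r,s$ are forced in turn to take the colors $0,4,0$.
$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{tb}}\,
Take a sentence $\forall X\,\exists Y\,\Phi$ as in Lemma~\ref{normal}. Form a
graph $G$ from a copy of $A$ for each universal variable, a copy of $E$ for
each existential variable, and a vertex $z_C$ for each clause $C$. Let
$f(z_C)$ be the number of literals in $C$. Match the occurrences of each
variable with its ports, respecting signs. For each occurrence, add a link
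whose terminal $t$ is the port of that occurrence and whose terminal $z$ is
the vertex of its clause. This takes polynomial time.

The graph $G$ is bipartite, with the ports and the vertices $m$ of the links
forming one side. It is also planar. Indeed, $A$ and $E$ can be drawn with
all their ports on the outer face, and as there are at most three ports, a
reflection gives any required cyclic order. These drawings replace the
variable vertices of the incidence graph, and the links replace its edges.

Suppose that the sentence holds, and let $S$ be an $f$-assignment of $G$. By
Lemma~\ref{link}, we can fix for each link a pair $(\alpha,\gamma)$ such that
every other pair of colors on $(t,z)$ extends to the link. Mark $\alpha$ at
its port. Color each copy of $A$ by Lemma~\ref{good}(a), choose a safe port
in it, and set the variable so that the literal of this port is true. Extend
this assignment of $X$ to one that satisfies $\Phi$. By Lemma~\ref{good}(b),
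color each copy of $E$ so that the ports of its true literals are safe.

Every clause $C$ is now linked to a safe port. That link excludes no color at
$z_C$, and each of the other $f(z_C)-1$ links excludes at most one. So $z_C$
can be colored, after which all the links can be completed. Hence $G$ is
$f$-choosable.

Conversely, suppose that $G$ is $f$-choosable, and fix an assignment of $X$.
Mark $0$ at every port. Use Lemma~\ref{bad}(a) on each copy of $A$ so that
the port of the false literal is never safe, and use the lists of
Lemma~\ref{bad}(b) on each copy of $E$. Give $z_C$ the list
$\{1,\ldots,f(z_C)\}$. By (T2), choose lists on the $j$th link of $C$ that
reject the pair $(0,j)$.

Take a coloring from these lists, and declare an existential variable true
exactly when its port $p$ is safe. By the choice of lists, the literal of
every safe port is true. If $z_C$ has color $j$, then the port of the $j$th
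link of $C$ does not have color $0$, so it is safe and $C$ is satisfied.
Hence the sentence holds. $\Box$

\section{Choosability with lists of one size}

It remains to make all the list sizes equal.

\medskip\noindent
{\bf Proof of Theorems~\ref{t3} and~\ref{t4}}\,
Let $k\in\{3,4\}$, and let $(G,f)$ be an instance of {\bf BPG $(2,3)$-CH}. At
each vertex $v$ of $G$ attach $k-f(v)$ copies of the trap $R_k$ of
Lemma~\ref{root}, identifying their terminals with $v$. Call the result
$G_k$. Every block of $G_k$ lies in $G$ or in a copy of $R_k$, so $G_k$ is
planar and $G_3$ is triangle-free. We show that $G_k$ is $k$-choosable
exactly when $G$ is $f$-choosable.

Let $G$ be $f$-choosable, and take a $k$-assignment of $G_k$. By (T1), each
trap at $v$ rejects at most one color. Deleting these colors leaves at least
$f(v)$ colors in the list of $v$. Color $G$ from the remaining lists, and
then extend the coloring to every trap.

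Let $G_k$ be $k$-choosable, and take an $f$-assignment $S$ of $G$. Add
$k-f(v)$ new colors to each list $S(v)$. By (T2), choose lists in the traps
at $v$ so that each new color is rejected by one of them. A coloring of $G_k$
from these lists restricts to an $S$-coloring of $G$.

Both theorems now follow from Theorem~\ref{tb}. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{tf}}\,
By Nash-Williams~\cite{NW}, the edges of a graph can be partitioned into two
forests if every subgraph on $n\geq 1$ vertices has at most $2n-2$ edges.
Edmonds' matroid partition algorithm~\cite{E} finds such a partition in
polynomial time. Planar triangle-free graphs meet the condition by Euler's
formula. So {\bf PTFG $3$-CH} reduces to {\bf U2F $3$-CH}, and
Theorem~\ref{t3} applies. $\Box$

\end{document}
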